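\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hypertexnames=false]{hyperref}

\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\overline{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fully nonlinear Gagliardo--Nirenberg inequalities]{Weighted Einstein manifolds and sharp fully nonlinear Gagliardo--Nirenberg inequalities}
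\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the conformal class of the standard $m$-weighted $n$-sphere, the admissible minimizers of the normalized total weighted $\sigma_k$-curvature are exactly the weighted Einstein structures. This proves the sharp fully nonlinear Gagliardo--Nirenberg inequality conjectured by Case, for $k<\frac{m+n}{2}$, whenever $m$ is an integer or $m\geq k-1$. We deduce it from a family of sharp inequalities of Alexandrov--Fenchel type, whose first member is the inequality of Del Pino and Dolbeault. Along the way we obtain a Liouville theorem for quotients of weighted $\sigma_k$-curvatures.
\end{abstract}

\maketitle

\section{Introduction}

A {\it smooth metric measure space} ({\it SMMS}) $(M^n,g,f,m,\mu)$ consists of a Riemannian manifold, a measure $d\nu=e^{-f}dvol_g$, and two parameters $m>0$ and $\mu\in\R$. We write $v=e^{-f/m}$ and $N=m+n$. If $\rho$ and $\tau$ are the Ricci tensor and the scalar curvature of $g$, the {\it weighted Schouten scalar} and {\it tensor} are
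\begin{align*}
J^m_f&=\tfrac{1}{2(N-1)}\left(\tau+2\Delta f-\tfrac{m+1}{m}|\nabla f|^2+m(m-1)\mu v^{-2}\right),\\
P^m_f&=\tfrac1{N-2}\left(\rho+\Hes_f-\tfrac1m\,df\otimes df-J^m_fg\right).
\end{align*}
The SMMS is {\it weighted Einstein} if $P^m_f=\lambda g$ with $\lambda$ constant. In that case $J^m_f+m\kappa v^{-1}=N\lambda$ for a constant $\kappa$, called the {\it scale} \cite{Case-JDG,Case-Sigmak}. A conformal change replaces $(g,v)$ by $(u^{-2}g,u^{-1}v)$, where $u$ is a positive function.

Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez \cite{BGM} determined the conformal classes that contain more than one weighted Einstein structure. Their question comes from weighted Yamabe-type problems, where these structures are the expected extremals of sharp inequalities. The purpose of this paper is to prove that they are indeed the extremals, for the fully nonlinear problems posed in \cite{Case-Sigmak} on the Euclidean conformal class.

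Given a symmetric endomorphism $B$ of $\R^n$ and $a\in\R$, put $X=(B,a)$ and define $\sigma_j(X)$ and $p_j(X)$ by
\begin{equation}\label{eq:generating}
(1+ta)^m\det(\Id+tB)=\sum_{j\geq0}\sigma_j(X)\,t^j,\qquad p_j=\sigma_j\Big/\binom Nj .
\end{equation}
Thus $a$ is counted as an eigenvalue of multiplicity $m$. Let $\Gamma=\Gamma^m_k$ be the cone where $\sigma_1,\dots,\sigma_k$ are positive. The {\it weighted $\sigma_k$-curvature with scale $\kappa$} of an SMMS \cite{Case-Sigmak} is the value of $\sigma_k$ at the pair $\big(P^m_f,\frac1m(J^m_f-\tr P^m_f)+\kappa v^{-1}\big)$. The SMMS is {\it $k$-admissible} if this pair lies in $\Gamma$ at every point.

The SMMSs conformal to Euclidean space with $v=1$ and $\mu=0$ are
\[
\mathcal M_u=(\R^n,u^{-2}g_{\mathbb E},m\log u,m,0),\qquad 0<u\in C^\infty(\R^n).
\]
For them $v=u^{-1}$, $d\nu=u^{-N}dx$, and the pair above is
\begin{equation}\label{eq:A}
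A[u]=\left(u\Hes_u-\tfrac12|\nabla u|^2\Id,\ \kappa u-\tfrac12|\nabla u|^2\right),
\end{equation}
where all derivatives are Euclidean. For $\kappa>0$, $\mathcal M_u$ is weighted Einstein with scale $\kappa$ exactly when
\begin{equation}\label{eq:models}
u=c+\tfrac\kappa2|x-x_0|^2,\qquad c>0,\quad x_0\in\R^n .
\end{equation}
These are the {\it standard $m$-weighted $n$-spheres}: round spheres on which $v$ vanishes at one point. We say that $\mathcal M_u$ {\it belongs to their conformal class} if $u/(1+|x|^2)$ extends, by stereographic projection, to a smooth positive function on $\mathbb S^n$.

Case \cite{Case-Sigmak} introduced the functional
\[
\mathcal Y_k=\frac{\int\sigma_k\,d\nu}{\kappa^{(N-1)\theta}\left(\int v^{-1}d\nu\right)^{\theta}\left(\int d\nu\right)^{\frac{N-2k}{N}}},\qquad \theta=\frac{2mk}{N(2m+n-2)} ,
\]
and showed that weighted Einstein structures with $\mu=0$ and $\kappa>0$ are critical points of it in the conformally flat case. He conjectured that $\mathcal Y_k$ satisfies a sharp fully nonlinear Gagliardo--Nirenberg inequality (see the introduction and Conjecture~7.13 of the arXiv version of \cite{Case-Sigmak}).

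Two boundary cases of this problem are known. For $k=1$ it is the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD}, whose curved versions are studied in \cite{Case-JDG,WZ}. For $m=0$ it is the fully nonlinear Sobolev inequality of Guan and Wang \cite{GW-Duke}, recently extended to a larger cone by Ge, Wang and Wei \cite{GWW}. To our knowledge, no case with $k\geq2$ and $m>0$ was known. Throughout the paper $n\geq2$, and
\[
D=m+\frac n2,\qquad \omega_m=\int_{\R^n}\left(1+\tfrac12|x|^2\right)^{-N}dx=(2\pi)^{n/2}\,\frac{\Gamma(D)}{\Gamma(N)} .
\]

\begin{theorem}\label{th:Case}
Let $1\leq k<\frac{m+n}2$, and assume that $m>0$ is an integer or that $m\geq k-1$. Let $\kappa>0$. If $\mathcal M_u$ belongs to the conformal class of the standard $m$-weighted $n$-sphere and is $k$-admissible with scale $\kappa$, then
\begin{equation}\label{eq:Case}
\mathcal Y_k\geq\binom Nk\,\omega_m^{2k/N}\,\omega_{m-1}^{-\theta}.
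\end{equation}
Equality holds if and only if $\mathcal M_u$ is weighted Einstein with scale $\kappa$.
\end{theorem}

Theorem~\ref{th:Case} is a consequence of a stronger statement, which holds for more values of $k$ and on the larger class
\[
\cC=\Big\{u\in C^\infty(\R^n):\ \inf \frac{u}{1+|x|^2}>0,\quad \sup|\Hes_u|<\infty\Big\}.
\]
Replacing $u$ by $u/\kappa$ normalizes the scale, so {\it from now on $\kappa=1$}. The hypothesis on the parameters is
\begin{equation}\label{H}\tag{H}
m>k-1,\qquad\text{or}\qquad m\text{ is a positive integer and } k<m+\tfrac n2 .
\end{equation}
In both cases $k<D$. For $u\in\cC$ and $0\leq j<D$, we define the {\it $j$-th energy} by
\begin{equation}\label{eq:energy}
\cE_j(u)=N\int_0^\infty\!\!\int_{\R^n}p_j(A[u+s])\,(u+s)^{-N-1}\,dx\,ds .
\end{equation}
This functional is a primitive of the weighted $\sigma_j$-curvature. Its first two instances are
\[
\cE_0(u)=\int u^{-N}dx,\qquad \cE_1(u)=\int\left(\tfrac12|\nabla u|^2+\tfrac m{N-1}u\right)u^{-N}dx .
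\]

\begin{theorem}\label{th:AF}
Assume \eqref{H} and let $0\leq l<\min\{k,m\}$. Every $k$-admissible $u\in\cC$ satisfies
\begin{equation}\label{eq:AF}
\left(\frac{D-k}{D\,\omega_m}\,\cE_k(u)\right)^{\frac1{D-k}}\geq\left(\frac{D-l}{D\,\omega_m}\,\cE_l(u)\right)^{\frac1{D-l}} .
\end{equation}
Equality holds if and only if $\mathcal M_u$ is weighted Einstein with scale $1$.
\end{theorem}

In particular, when $m>k-1$ any two of the energies $\cE_0,\dots,\cE_k$ are compared by a sharp inequality. The proof uses the following uniqueness result, in which the weighted Einstein equation is replaced by a single scalar equation.

\begin{theorem}\label{th:Liouville}
Assume \eqref{H}, $k\geq2$ and $0\leq l<\min\{k,m\}$. Let $\mathcal M_u$ be $k$-admissible, with $\sigma_k/\sigma_l$ constant. Suppose that $u\in\cC$, or that $m>k-1$ and $\int d\nu<\infty$. Then $\mathcal M_u$ is weighted Einstein with scale $1$.
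\end{theorem}

For $m=0$, results of this kind go back to Obata \cite{Obata}, Viaclovsky \cite{Viaclovsky}, Chang, Gursky and Yang \cite{CGY}, and Li and Li \cite{LiLi}. For $k=1$, Case \cite{Case-JDG} gave an Obata-type argument on Euclidean space. In \cite{Case-Sigmak} he proved a version for all $k$ on closed locally conformally flat quasi-Einstein manifolds, where the scale is zero.

\begin{remark}
The assumption $m\geq k-1$ for non-integer $m$ is the one under which the weighted Newton inequalities are established in \cite{Case-Sigmak}. We do not treat non-integer $m<k-1$. Inequality \eqref{eq:Case} can fail for $k>\frac{m+n}2$ (see Remark~\ref{re:range}). Theorem~\ref{th:Case} classifies the minimizers of $\mathcal Y_k$, and makes no claim about its other critical points.
\end{remark}

For $k=1$, Bakry derived the inequality from the Sobolev inequality in dimension $n+2m$, applied to $u(x)+\frac12|y|^2$ (see \cite{BGL,Case-JDG}). This lift does not preserve admissibility. Moreover, the Obata argument for the Euler--Lagrange equation of $\mathcal Y_k$ is left open in \cite{Case-Sigmak}. We avoid that equation by writing $\int\sigma_k\,d\nu$ as a positive combination of two energies, with parameters $(m,k)$ and $(m-1,k-1)$. The critical points of each energy can be classified. To produce critical points, we move a hypothetical counterexample to large flat tori and deform it by a conformal flow, in the spirit of \cite{GW-Duke,STW}. A nonnegative local density for the energy then allows us to return to $\R^n$.

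The paper is organized as follows. Section~\ref{sect:prelim} collects the properties of the cone $\Gamma$ and of the energies. Section~\ref{sect:local} contains the local estimates and the proof of Theorem~\ref{th:Liouville}. The problem on tori is studied in Section~\ref{sect:torus}. Finally, Theorems~\ref{th:AF} and~\ref{th:Case} are proved in Section~\ref{sect:global}.

\section{Preliminaries: the admissible cone and the energies}\label{sect:prelim}

Unless otherwise stated, we assume \eqref{H} and $0\leq l<\min\{k,m\}$. We put
\[
I=(\Id,1),\qquad E=(0,1).
\]
The derivative of a function $G$ of $X=(B,a)$ in the direction $Z$ is denoted by $G'(X)[Z]$. A superscript, as in $p_j^{m-1}$, indicates a change of the dimensional parameter; for $m=0$ the entry $a$ plays no role.

\subsection{The admissible cone}

The identities
\begin{equation}\label{eq:shift}
p_j(X+sI)=\sum_{i=0}^j\binom ji s^{j-i}p_i(X),\qquad \frac{\partial p_j}{\partial a}=\frac{mj}{N}\,p^{m-1}_{j-1}
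\end{equation}
are elementary for integer $m$. They hold for real $m$ because $\sigma_j$ is a polynomial in $m$. On $\Gamma$ we define
\[
F=\left(p_k/p_l\right)^{\frac1{k-l}} .
\]
The next lemma is classical for integer $m$. For real $m$, the Newton inequalities in (3) are due to Case \cite{Case-Sigmak}. We include a proof for completeness.

\begin{lemma}\label{le:cone}
The following properties hold.
\begin{enumerate}
\item $\Gamma$ is an open convex cone, and $\oG$ contains all $(B,a)$ with $B\geq0$, $a\geq0$.
\item $F$ is concave and homogeneous of degree one, $F(I)=1$, and $F$ extends continuously by zero to $\partial\Gamma$. For $X\in\Gamma$, $Z\in\oG$ and $j\leq k$,
\[
F'(X)[Z]\geq F(Z),\qquad p_j'(X)[Z]\geq0 .
\]
Moreover, $\partial F/\partial B$ is positive definite on $\Gamma$.
\item $p_{k+1}/p_k\leq p_{l+1}/p_l$ on $\Gamma$, with equality only at multiples of $I$.
\item If $m\geq1$, then $\Gamma^m_k\subset\Gamma^{m-1}_{k-1}$.
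\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $s\mapsto p_k(X+sI)$ has only real roots. This is well known for integer $m$, so let $m>k-1$. Consider functions of the form
\begin{equation}\label{eq:form}
\phi(t)=c\,(1+ta)^r\prod_{i=1}^n(1+tb_i),\qquad c\neq0 .
\end{equation}
Suppose that $r>0$ and that $a,b_1,\dots,b_n$ have positive imaginary part. For $\operatorname{Im}t\leq0$, every term of
\[
\frac{\phi'}{\phi}=\frac r{t+a^{-1}}+\sum_i\frac1{t+b_i^{-1}}
\]
has positive imaginary part. Hence the polynomial $(1+ta)^{1-r}\phi'$, which has degree $n$, has all its zeros in the upper half-plane. Thus $\phi'$ has the same form, with $r-1$ in place of $r$. We apply this $k$ times to the function \eqref{eq:generating} associated with $X+sI$, where $\operatorname{Im}s>0$. It follows that $p_k(X+sI)\neq0$, as claimed.

By \eqref{eq:shift}, $p_1(X),\dots,p_k(X)$ are the symmetric means of the negatives of these roots. So $\Gamma$ is the G\r{a}rding cone of the hyperbolic polynomial $p_k$, and it is convex \cite{Garding}. Since $\binom mi\geq0$ for $i\leq k$, the rest of (1) follows from \eqref{eq:generating} and \eqref{eq:shift}.

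For $j\leq k$, the quotient $p_j/p_{j-1}$ is the harmonic mean of the negatives of the roots of $p_j(X+sI)$. A concave symmetric function of these roots is concave in $X$ \cite{BGLS}. As $F$ is a geometric mean of such quotients, it is concave. Maclaurin's inequality gives $F\leq p_k^{1/k}$, so $F$ vanishes on $\partial\Gamma$. Concavity and homogeneity give $F(X+Z)\geq F(X)+F(Z)$, hence $F'(X)[Z]\geq F(Z)$. The same argument applies to $p_j^{1/j}$.

Suppose that $F'(X)[Z]=0$ for some $Z=(\xi\otimes\xi,0)\neq0$. Then $F(X+tZ)$ is constant for $t\geq0$. By analyticity, it is constant on the whole interval where $X+tZ\in\Gamma$. This interval has a finite left endpoint, at which $F$ tends to zero. This contradiction proves (2).

For (3) we may again assume $m>k-1$. Let $\phi$ be the function \eqref{eq:generating} of some $X\in\Gamma$. If a function \eqref{eq:form} has $r>0$ and real $a,b_i$, not all zero, then its logarithmic derivative is not real at non-real points. Hence, for $j\leq k$, the derivative $\phi^{(j-1)}$ has the form \eqref{eq:form} with real $b_i$ and $r=m-j+1>0$. For this function, the Cauchy--Schwarz inequality
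\[
\Big(ra+\sum b_i\Big)^2\leq(r+n)\Big(ra^2+\sum b_i^2\Big)
\]
reads $p_{j-1}p_{j+1}\leq p_j^2$. This gives the inequality in (3). If equality holds, then $\phi^{(l)}=c(1+ta)^{N-l}$ with $a>0$. So $\phi-c'(1+ta)^N$ is a polynomial of degree less than $l$, for some $c'$. It is $O((1+ta)^m)$ as $t\to-1/a$, and $m>l$, so it vanishes. Therefore $B=a\Id$.

Finally, (2) and \eqref{eq:shift} give $p_i^{m-1}\geq0$ on $\Gamma$ for $i\leq k-1$. If $X\in\Gamma$, then $X-sI\in\Gamma$ for some $s>0$. By \eqref{eq:shift}, $p_i^{m-1}(X)\geq s^i>0$, which is (4).
\end{proof}

Notice that $E\in\Gamma$ if $m>k-1$, whereas $E\in\partial\Gamma$ if $m\leq k-1$. In the second case, for $\eps>0$, the polynomials $p_k(\eps I+tE)$ and $p_l(\eps I+tE)$ have degrees $m$ and $l<m$ in $t$. Consequently,
\begin{equation}\label{eq:coercive}
\lim_{t\to\infty}F(\eps I+tE)=\infty\qquad\text{if $\eps>0$, or if $\eps=0$ and $m>k-1$.}
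\end{equation}

\subsection{The energies}

Lemmas~\ref{le:div} and~\ref{le:variation} below require no admissibility and hold for every $m\geq0$. For $0\leq j<N$, let $T_j=\frac N{j+1}\,\partial p_{j+1}/\partial B$ be the normalized Newton tensor. Euler's identity and \eqref{eq:shift} give
\begin{equation}\label{eq:Euler}
\langle T_j(X),B-a\Id\rangle=\tfrac N{j+1}\,p_{j+1}'(X)[X-aI]=N\left(p_{j+1}(X)-a\,p_j(X)\right).
\end{equation}

\begin{lemma}\label{le:div}
For every positive function $u$ and every $\eps\geq0$,
\[
\dive\left(u^{-N}T_j(A[u]+\eps I)\right)=p_j(A[u]+\eps I)\,\nabla(u^{-N}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $T_j(X+\eps I)=\sum_i\binom ji\eps^{j-i}T_i(X)$, so we may take $\eps=0$. Let $m$ be a positive integer and put $U=u(x)+\frac12|y|^2$ on $\R^n\times\R^m$. The Schouten endomorphism of $U^{-2}g_{\mathbb E}$ is $U\Hes_U-\frac12|\nabla U|^2\Id$. It is block diagonal, and along $y=0$ its blocks are given by $A[u]$.

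Its Newton tensors $\mathsf T_j$ are divergence free, because the metric is conformally flat \cite{Viaclovsky}. In Euclidean terms, this says that
\[
\dive(U^{-N}\mathsf T_j)=-(N-j)\,\sigma_j\,U^{-N-1}\nabla U .
\]
The $x$-components of this identity at $y=0$ give the lemma. After multiplication by $u^{N+1}$, both sides of that restricted identity are polynomials in $m$. So it holds for all $m$.
\end{proof}

For $s\in[0,1]$, set
\begin{equation}\label{eq:As}
\begin{aligned}
A_s[u]&=(su\Hes_u,\,u)-\tfrac{s^2}2|\nabla u|^2I\\
&=sA[u]+(1-s)uE+\tfrac{s(1-s)}2|\nabla u|^2I .
\end{aligned}
\end{equation}
For $j<D$ we define the local density
\begin{equation}\label{eq:density}
e_j[u]=Nu^{-N}\left(\frac{p_j(E)}{N-j}\,u^j+\int_0^1(1-s)\,p_j'(A_s[u])\big[(du\otimes du,0)\big]\,ds\right).
\end{equation}
If $u\in\cC$, then $u$ is comparable to $1+|x|^2$ and $|A_s[u]|\leq Cu$. So $e_j[u]$ and $p_j(A[u])u^{-N}$ are $O(|x|^{2(j-N)})$, which is integrable because $j<D$. On a flat torus $\TT$ we put $\cE_j(u)=\int_\TT e_j[u]\,dx$. We also fix a cutoff function $0\leq\zeta\leq1$, equal to $1$ on the unit ball and supported in the ball of radius $2$.

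\begin{lemma}\label{le:variation}
For $u\in\cC$ one has $\cE_j(u)=\int_{\R^n}e_j[u]\,dx$. Moreover,
\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}\cE_j(u+t\phi)=-N\int p_j(A[u])\,u^{-N-1}\phi\,dx .
\end{equation}
This holds for smooth $u>0$ and $\phi$ on a flat torus, and on $\R^n$ for $u\in\cC$ and smooth $\phi$ with bounded Hessian.
\end{lemma}

\begin{proof}
We begin with the torus and assume $j\geq1$, since $e_0[u]=u^{-N}$. By \eqref{eq:shift} and Lemma~\ref{le:div}, the linearization of $u\mapsto p_j(A[u])u^{-N-1}$ has the form
\begin{equation}\label{eq:linearization}
\psi\longmapsto\tfrac jN\dive\left(u^{-N}T_{j-1}(A[u])\nabla\psi\right)+c(x)\,\psi .
\end{equation}
This operator is symmetric. So the right-hand side of \eqref{eq:variation} is a closed $1$-form on the convex set of positive functions, and it has a primitive $\Psi$. Since $A[t]=tE$ for a constant $t$, we may normalize $\Psi$ to agree with $\cE_j$ on constants.

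To compute $\Psi(u)$, take a smooth convex function $\vartheta$ with $\vartheta(r)=\max\{r,0\}$ for $|r|\geq1$. For small $\delta>0$, let
\[
U_t=t+\delta\,\vartheta\!\left(\tfrac{u-t}\delta\right),\qquad s=\vartheta'\!\left(\tfrac{u-t}\delta\right),\qquad 0\leq t\leq t_1=1+\max u .
\]
This path joins $u$ to the constant $t_1$, and $\partial_tU_t=1-s$. Hence
\[
\Psi(u)-\cE_j(t_1)=N\int_\TT\int_0^{t_1}(1-s)\,p_j(A[U_t])\,U_t^{-N-1}\,dt\,dx .
\]
Fix $x$ and split the inner integral into three ranges. The range $t<u-\delta$ contributes nothing. The range $t>u+\delta$ contributes $\int_{u+\delta}^{t_1}p_j(E)t^{j-N-1}dt$. In the remaining range, $U_t=u+O(\delta)$ and
\[
A[U_t]=A_s[u]+O(\delta)+U_t\,\delta^{-1}\vartheta''\,(du\otimes du,0),\qquad ds=-\delta^{-1}\vartheta''\,dt .
\]
The function $p_j$ is affine along the rank-one direction $(du\otimes du,0)$. So this range contributes
\[
u^{-N}\int_0^1(1-s)\,p_j'(A_s[u])\big[(du\otimes du,0)\big]\,ds+O(\delta).
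\]
Letting $\delta\to0$ gives $\Psi(u)=\cE_j(u)$.

On $\R^n$, replace $u+t\phi$ by $\zeta(x/R)(u+t\phi)+(1-\zeta(x/R))R^2$, regarded as a function on the torus $[-3R,3R]^n$. Apply \eqref{eq:variation}, integrated over a short interval of $t$. The region $|x|\geq R$ contributes $O(R^{2(j-D)})$ to each side. Letting $R\to\infty$ proves \eqref{eq:variation} for the functional $\int e_j[u]\,dx$. Finally, $\int e_j[u+s]\,dx\to0$ as $s\to\infty$, so this functional coincides with \eqref{eq:energy}.
\end{proof}

Let $q_\lambda=\lambda+\frac12|x|^2$. Then $A[q_\lambda]=\lambda I$ and $\cE_0(q_\lambda)=\omega_m\lambda^{-D}$. By \eqref{eq:variation},
\begin{equation}\label{eq:model-energy}
\frac d{d\lambda}\cE_j(q_\lambda)=\lambda^j\frac d{d\lambda}\cE_0(q_\lambda),\qquad \cE_j(q_\lambda)=\frac{D\,\omega_m}{D-j}\,\lambda^{j-D}.
\end{equation}
So the functions \eqref{eq:models} give equality in \eqref{eq:AF}.

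When $m\leq k-1$, constants are not admissible. To be able to work on tori, we enlarge the class of functions. For $\eps\geq0$, we call $u>0$ {\it $\eps$-admissible} if $A[u]+\eps I\in\Gamma$ everywhere. We set
\[
e_j^\eps=\sum_{i=0}^j\binom ji\eps^{j-i}e_i,\qquad \cE_j^\eps(u)=\int e_j^\eps[u]\,dx .
\]
By \eqref{eq:shift}, the variation of $\cE^\eps_j$ is given by \eqref{eq:variation} with $A[u]+\eps I$ in place of $A[u]$. Also,
\begin{align*}
e_j^\eps[u]={}&N\int_u^\infty p_j(tE+\eps I)\,t^{-N-1}dt\\
&+Nu^{-N}\int_0^1(1-s)\,p_j'(A_s[u]+\eps I)\big[(du\otimes du,0)\big]\,ds .
\end{align*}
If $u$ is $\eps$-admissible, then $A_s[u]+\eps I\in\Gamma$ for $0<s\leq1$, by \eqref{eq:As}. Lemma~\ref{le:cone} then yields the pointwise bound
\begin{equation}\label{eq:positive}
e_j^\eps[u]\geq\left(\eps^j+p_j(E)\,u^j\right)u^{-N}\geq0\qquad(1\leq j\leq k),
\end{equation}
while $e_0^\eps[u]=u^{-N}$.

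\subsection{Truncation of admissible functions}

For $\varkappa>0$, let
\[
W_\varkappa[u]=(\Hes_u,\varkappa)-\frac{|\nabla u|^2}{2u}\,I,
\]
so that $A[u]=uW_1[u]$. The following lemma produces bounded functions without leaving the cone. It serves both to build barriers and to pass to tori.

\begin{lemma}\label{le:truncation}
Let $u>0$ satisfy $|\nabla u|^2\leq C_1u$ on an open set. There is $\alpha>0$, depending only on $n,m,k$ and $C_1/\varkappa$, such that for every $H>0$ the function $\chi(t)=(t^{-\alpha}+H^{-\alpha})^{-1/\alpha}$ satisfies
\[
W_\varkappa[\chi(u)]-\chi'(u)\,W_\varkappa[u]\in\oG .
\]
\end{lemma}

\begin{proof}
For a unit vector $\xi$, put $Z_\alpha=I-2(1+\alpha)(\xi\otimes\xi,0)$. We claim that $KE+Z_0\in\Gamma$ for large $K$. This is clear if $m>k-1$. Suppose that $m\leq k-1$ is an integer. The leading coefficient of $\sigma_j(KE+Z_0)$ as a polynomial in $K$ is $\binom mj$ for $j\leq m$. For $m<j\leq k$ it is
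\[
\sigma^0_{j-m}(\Id-2\xi\otimes\xi)=\binom n{j-m}\left(1-\frac{2(j-m)}n\right),
\]
which is positive by \eqref{H}. The claim follows. We fix such a $K$; then $KE+Z_\alpha\in\Gamma$ for all small $\alpha$.

Let $s=(\chi(u)/u)^\alpha\in(0,1)$. Then
\[
\chi'=s^{1+1/\alpha},\qquad u\chi'/\chi=s,\qquad u\chi''=-(1+\alpha)(1-s)\chi' .
\]
Taking $\xi$ parallel to $\nabla u$, we get
\[
W_\varkappa[\chi(u)]-\chi'\,W_\varkappa[u]=(1-\chi')\,\varkappa E+\chi'(1-s)\,\frac{|\nabla u|^2}{2u}\,Z_\alpha .
\]
The mean value theorem gives $1-\chi'\geq\chi'(1-s)/\alpha$. So the right-hand side lies in $\oG$ as soon as $\varkappa/\alpha\geq KC_1/2$.
\end{proof}

\section{Constant curvature quotients: local study and uniqueness}\label{sect:local}

In this section and the next one, $k\geq2$. We study $\eps$-admissible solutions of
\begin{equation}\label{eq:main}
F(A[u]+\eps I)=\lambda,
\end{equation}
where $\lambda>0$ is a constant.

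\subsection{Local estimates}

For an $\eps$-admissible function $u$, write $w=\log u$ and
\[
Y=u^{-2}(A[u]+\eps I)=\left(\Hes_w+dw\otimes dw,\ e^{-w}\right)+\left(\eps e^{-2w}-\tfrac12|\nabla w|^2\right)I .
\]
Following S.~Chen \cite{Chen}, we estimate first and second derivatives together by means of $Q=\Delta w+|\nabla w|^2$. Let $b=e^{-w}+\eps e^{-2w}$. The condition $\sigma_1(Y)>0$ gives $|\nabla w|^2\leq\frac2NQ+2b$. The condition $\sigma_2(Y)>0$ gives $|Y|\leq C\sigma_1(Y)$. Therefore
\begin{equation}\label{eq:Qcontrols}
|\nabla w|^2+|\Hes_w|+|Y|\leq C\left(\max\{Q,0\}+b\right).
\end{equation}
Since $N>2$, there are also constants $C_0,c>0$ such that
\begin{equation}\label{eq:Qlarge}
Q\geq C_0b\quad\Longrightarrow\quad \Delta w\geq cQ\ \text{ and }\ |\nabla w|^2\leq Q .
\end{equation}
Let $\cT=F'(Y)[I]$. By Lemma~\ref{le:cone}, $\cT\geq1$, $0\leq F'(Y)[E]\leq\cT$ and $0<\partial F/\partial B\leq\cT\Id$. We use the two operators
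\begin{align*}
\cK\phi&=\Delta\phi+2\langle\nabla w,\nabla\phi\rangle,\\
\cL\phi&=F'(Y)\big[(\Hes_\phi+dw\otimes d\phi+d\phi\otimes dw,0)\big]-\cT\langle\nabla w,\nabla\phi\rangle .
\end{align*}

\begin{lemma}\label{le:Bochner}
At every point where $Q\geq C_0b$, one has $\cK(F(Y))\leq\cL Q-c\,\cT Q^2$, with $c=c(n,m)>0$.
\end{lemma}

\begin{proof}
Differentiating, we find
\begin{equation}\label{eq:K}
\begin{gathered}
\cK(\Hes_w+dw\otimes dw)=\Hes_Q+dw\otimes dQ+dQ\otimes dw,\\
\cK\left(\tfrac12|\nabla w|^2\right)=|\Hes_w|^2+\langle\nabla w,\nabla Q\rangle,\\
\cK e^{-w}=-e^{-w}Q,\qquad \cK e^{-2w}=-2e^{-2w}\Delta w .
\end{gathered}
\end{equation}
By concavity, $\cK(F(Y))\leq F'(Y)[\cK Y]$. Hence
\[
\cK(F(Y))\leq\cL Q-\cT|\Hes_w|^2-e^{-w}Q\,F'(Y)[E]-2\eps e^{-2w}\cT\Delta w .
\]
By \eqref{eq:Qlarge}, the last two terms are nonpositive and $|\Hes_w|^2\geq c^2Q^2/n$.
\end{proof}

\begin{lemma}\label{le:local}
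Let $u$ be an $\eps$-admissible solution of \eqref{eq:main} near the closed ball $\overline B_r(x_0)$. Then, with $C=C(n,m)$,
\begin{equation}\label{eq:local}
\left(|\nabla w|^2+|\Hes_w|\right)(x_0)\leq C\Big(r^{-2}+\sup_{B_r(x_0)}\left(u^{-1}+(\lambda+\eps)u^{-2}\right)\Big).
\end{equation}
If $r=1$, $\lambda+\eps\leq C_1$ and $\int_{B_1(x_0)}u^{-N}dx\leq C_1$, then $u(x_0)\geq c(n,m,C_1)>0$.
\end{lemma}

\begin{proof}
Let $\eta=(1-|x-x_0|^2/r^2)^2$. By \eqref{eq:Qcontrols}, it is enough to bound $\eta Q$ at a maximum point, and we may assume $Q\geq C_0b$ there. At this point $|\nabla Q|\leq CQ/(r\sqrt\eta)$ and $\Hes_Q\leq CQ/(r^2\eta)\,\Id$. The equation reads $F(Y)=\lambda e^{-2w}$, so \eqref{eq:K} gives $\cK(F(Y))\geq-2\lambda e^{-2w}Q$. Lemma~\ref{le:Bochner} and $\cT\geq1$ now yield
\[
c\,Q^2\leq C\left(\frac Q{r^2\eta}+\frac{Q^{3/2}}{r\sqrt\eta}\right)+2\lambda e^{-2w}Q .
\]
This proves \eqref{eq:local}.

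For the last assertion, assume $u(x_0)\leq\frac14$. Let $x_1$ maximize $(1-|x-x_0|)/u(x)$ on $\overline B_1(x_0)$, and put $d=1-|x_1-x_0|$ and $s=u(x_1)$. Then $s\leq d\,u(x_0)\leq d/4$, and $u\geq s/2$ on $B_{d/2}(x_1)\supset B_{2s}(x_1)$. By \eqref{eq:local}, $|\nabla w|\leq C/s$ on $B_s(x_1)$, so $u\leq Cs$ there. Thus
\[
C_1\geq c\,s^{n-N}\geq c\,u(x_0)^{-m} . \qedhere
\]
\end{proof}

\subsection{Entire solutions}

We now prove Theorem~\ref{th:Liouville}, together with the version for $\eps>0$ that is needed later. The vector field $\nabla u-x$ used below is the one from the entropy method for nonlinear diffusion \cite{CT,DD}.

\begin{proposition}\label{pr:entire}
Let $\eps\geq0$, and let $u$ be an $\eps$-admissible solution of \eqref{eq:main} on $\R^n$. Assume one of the following:
\begin{enumerate}
\item $u\in\cC$;
\item $\int u^{-N}dx<\infty$, and either $\eps>0$ or $m>k-1$.
\end{enumerate}
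Then $\lambda>\eps$, and $u$ is a translate of $q_{\lambda-\eps}$.
\end{proposition}

\begin{proof}
We first show that (2) implies (1). By Lemma~\ref{le:local}, $u$ has a positive lower bound and $|\nabla w|$ is bounded. Since $u^{-N}$ is integrable, $u\to\infty$ at infinity.

{\bf Step 1: lower bound.} By \eqref{eq:coercive}, there is $R_0>0$ such that $F(\eps I+\frac u2E)>\lambda$ for $|x|\geq R_0$. Since $W_{1/2}[\frac14|x|^2]=0$, Lemma~\ref{le:truncation} shows that $\varphi=\chi(\frac14|x|^2)$ satisfies $W_{1/2}[\varphi]\in\oG$ away from the origin. Thus, for $0<t\leq1$,
\[
W_1[t\varphi]=tW_{1/2}[\varphi]+\left(1-\tfrac t2\right)E\in\tfrac12E+\oG .
\]
Choose $t_0\in(0,1]$ with $u\geq\frac{t_0}4|x|^2$ on $|x|=R_0$. As $\varphi\leq H$ and $u\to\infty$, the quotient $u/\varphi$ attains its minimum $t$ on $\{|x|\geq R_0\}$.

Suppose that $t<t_0$. Since $\varphi\leq\frac14|x|^2$, the minimum point is interior, and $t\varphi$ touches $u$ from below there. At this point $A[u]\in\frac u2E+\oG$. It follows that $\lambda\geq F(\eps I+\frac u2E)$, contrary to the choice of $R_0$. Hence $u\geq t_0\varphi$. Letting $H\to\infty$ gives $u\geq\frac{t_0}4|x|^2$ for $|x|\geq R_0$.

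{\bf Step 2: upper bound.} Since $\sigma_1(A[u]+\eps I)>0$ and $u\geq c$, the function $y=u^{1-N/2}$ satisfies $\Delta y\leq C_2\,y^{N/(N-2)}$ for some $C_2>0$. On the other hand,
\[
\Delta|x|^{2-N}=m(N-2)|x|^{-N}.
\]
For small $c_1>0$, the function $y_1=c_1|x|^{2-N}$ therefore satisfies the opposite differential inequality, and $y_1\leq y$ on $|x|=1$. The difference $y_1-y$ tends to zero at infinity and cannot have a positive interior maximum. So $u\leq C|x|^2$ for $|x|\geq1$.

Now \eqref{eq:local} with $r=|x|/2$ gives $|\nabla w|^2+|\Hes_w|\leq C|x|^{-2}$ for large $|x|$. Thus $\Hes_u=u(\Hes_w+dw\otimes dw)$ is bounded, and $u\in\cC$.

{\bf Step 3: rigidity.} Write $A[u]+\eps I=(B,a)$, and evaluate all $p_j$ and $T_j$ at this pair. The equation says that $p_k=\lambda^{k-l}p_l$. By Lemma~\ref{le:div}, the tensor
\[
S=u^{-N}\left(T_k-\lambda^{k-l}T_l\right)
\]
is divergence free. Since $B-a\Id=u(\Hes_u-\Id)$, formula \eqref{eq:Euler} gives
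\[
\dive\big(S(\nabla u-x)\big)=\langle S,\Hes_u-\Id\rangle=Nu^{-N-1}p_k\left(\frac{p_{k+1}}{p_k}-\frac{p_{l+1}}{p_l}\right).
\]
The right-hand side is nonpositive by Lemma~\ref{le:cone}(3). As $u\in\cC$, the flux of $S(\nabla u-x)$ through the sphere of radius $R$ is $O(R^{2(k-D)})$, which tends to zero. So the right-hand side vanishes identically. By Lemma~\ref{le:cone}(3) again, $B=a\Id$, that is, $\Hes_u=\Id$. Hence $u$ is a translate of some $q_c$ with $c>0$, and \eqref{eq:main} gives $c+\eps=\lambda$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:Liouville}}: This is the case $\eps=0$ of Proposition~\ref{pr:entire}. \qed

\section{The periodic case}\label{sect:torus}

We first show that an admissible function on $\R^n$ can be moved to large tori with little change in its energies.

\begin{lemma}\label{le:transplant}
Let $u\in\cC$ be $k$-admissible and let $\eps>0$. For every large $H$ there are a cubic flat torus $\TT_H$ and an $\eps$-admissible function $\tilde u_H$ on it with the following properties. As $H\to\infty$, the side of $\TT_H$ tends to infinity and $\cE_j(\tilde u_H)\to\cE_j(u)$ for $0\leq j\leq k$.
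\end{lemma}

\begin{proof}
Let $\chi$ be given by Lemma~\ref{le:truncation} with $\varkappa=1$. Put
\[
R=\sqrt H\,\log H\quad\text{if }m>k-1,\qquad\quad R=H/\log H\quad\text{if }m\leq k-1 .
\]
The function
\[
\tilde u=H-\zeta(x/R)\left(H-\chi(u)\right)
\]
is constant for $|x|\geq2R$, so it defines a function on the torus $\TT_H=[-3R,3R]^n$.

On $|x|\leq\sqrt H$, the function $\tilde u=\chi(u)$ is comparable to $1+|x|^2$, and $|\Hes_{\tilde u}|+|\nabla\tilde u|^2/\tilde u\leq C$, uniformly in $H$. Moreover $\tilde u\to u$ in $C^2_{\rm loc}$. By dominated convergence, the integral of $e_j[\tilde u]$ over this region tends to $\cE_j(u)$.

On $|x|\geq\sqrt H$, the function $\tilde u$ is comparable to $H$, and
\[
0\leq H-\chi(u)\leq CH\left(\tfrac Hu\right)^{\alpha},\qquad \chi'(u)+u|\chi''(u)|\leq C\left(\tfrac Hu\right)^{1+\alpha}.
\]
It follows that
\begin{equation}\label{eq:tail}
|\Hes_{\tilde u}|+\frac{|\nabla\tilde u|^2}{\tilde u}\leq C\left(\frac H{|x|^2}\right)^{1+\alpha}\qquad\text{for }|x|\geq\sqrt H .
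\end{equation}
For $|x|\leq R$ we have $A[\tilde u]\in\Gamma$, by Lemma~\ref{le:truncation}. It remains to check $\eps$-admissibility for $|x|\geq R$, and to show that the region $|x|\geq\sqrt H$ carries no energy in the limit.

{\bf Case 1: $m>k-1$.} For $|x|\geq R$, \eqref{eq:tail} gives $W_1[\tilde u]=E+o(1)\in\Gamma$. For $|x|\geq\sqrt H$ we have $|e_j[\tilde u]|\leq CH^{j-N}$. So this region contributes $O\big(H^{j-D}(\log H)^n\big)$, which tends to zero.

{\bf Case 2: $m\leq k-1$ is an integer.} For $|x|\geq R$, \eqref{eq:tail} gives
\[
A[\tilde u]=\tilde uE+O\big(H^{-\alpha}(\log H)^{2+2\alpha}\big),
\]
so $A[\tilde u]+\eps I\in\Gamma$ for large $H$. Let $i=\max\{j-m,0\}$; then $2i<n$ by \eqref{H}. The polynomial $p_j(B,a)$ has degree at most $m$ in $a$. Hence \eqref{eq:density} and \eqref{eq:tail} give, for $|x|\geq\sqrt H$,
\[
|e_j[\tilde u]|\leq CH^{j-N}\left(\frac H{|x|^2}\right)^{i}\leq CH^{-n}\left(\frac H{|x|}\right)^{2i}.
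\]
This region therefore contributes $O\big((R/H)^{n-2i}\big)$, which tends to zero.
\end{proof}

Fix constants $\eps,\beta>0$ and $\gamma\in(0,1)$. For $\eps$-admissible $u$, define $\cJ(u)$ and $\lambda(u)>0$ by
\begin{equation}\label{eq:J}
\cJ(u)=\cE_k^\eps(u)-\beta\,\cE_l^\eps(u)^\gamma,\qquad \lambda(u)^{k-l}=\beta\gamma\,\cE_l^\eps(u)^{\gamma-1}.
\end{equation}
By Lemma~\ref{le:variation}, the critical points of $\cJ$ are the solutions of \eqref{eq:main} with $\lambda=\lambda(u)$.

\begin{proposition}\label{pr:flow}
Let $\delta>0$. Suppose that a flat torus $\TT$ carries an $\eps$-admissible function $u_0$ with $\cJ(u_0)\leq-\delta$. Then it carries a smooth $\eps$-admissible solution $u$ of \eqref{eq:main} with $\lambda=\lambda(u)$ and $\cE^\eps_l(u)\geq(\delta/\beta)^{1/\gamma}$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sect:local} and write $F$ for $F(Y)$. Let $h(s)=s+\log s$ and consider the flow
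\begin{equation}\label{eq:flow}
\partial_tw=h(F)-h(\psi),\qquad \psi=\lambda(e^w)\,e^{-2w},\qquad w(\cdot,0)=\log u_0 .
\end{equation}
A speed that is logarithmic near zero and linear at infinity was used by Sheng, Trudinger and Wang \cite{STW}. The equation is parabolic by Lemma~\ref{le:cone}. By \eqref{eq:variation}, its nonlocal factor $\lambda$ contributes only a term of order zero to the linearization. So there is a smooth $\eps$-admissible solution on a maximal time interval. The constants below may depend on $\TT$, $u_0$ and the fixed parameters, but not on time.

{\bf Step 1: monotonicity.} By Lemma~\ref{le:variation},
\begin{equation}\label{eq:dJ}
\frac{d\cJ}{dt}=-N\int_\TT u^{2k-N}p_l(Y)\left(F^{k-l}-\psi^{k-l}\right)\big(h(F)-h(\psi)\big)\,dx\leq0 .
\end{equation}
Since $\cE_k^\eps\geq0$ by \eqref{eq:positive}, it follows that
\begin{equation}\label{eq:lower-El}
\cE_l^\eps(u)\geq(\delta/\beta)^{1/\gamma},\qquad \lambda\leq C .
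\end{equation}

{\bf Step 2: derivatives.} Let $\Lambda(t)$ be the maximum of $e^{-w}$ on $\TT\times[0,t]$. We have $\partial_tQ=\cK(\partial_tw)$. The function $h$ is concave with $h'\geq1$, and $h(\psi)=\lambda e^{-2w}+\log\lambda-2w$. Consider a spatial maximum of $Q$ at which $Q\geq C_0b$. There Lemma~\ref{le:Bochner}, \eqref{eq:Qlarge} and \eqref{eq:K} give
\[
\partial_tQ\leq h'(F)\,\cK F+2\psi\Delta w+2\cK w\leq-c\,Q^2+(2\psi+4)Q .
\]
By the maximum principle and \eqref{eq:Qcontrols},
\begin{equation}\label{eq:C2}
|\nabla w|^2+|\Hes_w|+|Y|\leq C\left(1+\Lambda(t)^2\right)\qquad\text{at time }t .
\end{equation}

{\bf Step 3: lower bound for $u$.} Suppose that $\Lambda=\Lambda(t)>\Lambda(0)$ is attained at $(x_0,t_0)$, so that $0<t_0\leq t$. At this point $\partial_tw\leq0$, $\nabla w=0$ and $\Hes_w\geq0$. Hence $\psi\geq F\geq\eps e^{-2w}$, that is, $\lambda\geq\eps$ at time $t_0$. By \eqref{eq:J} and \eqref{eq:positive}, at that time
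\[
\eps^l\int_\TT u^{-N}dx\leq\cE_l^\eps(u)\leq C .
\]
If $\Lambda$ is large, \eqref{eq:C2} shows that $u\leq C/\Lambda$ on the ball of radius $1/\Lambda$ about $x_0$. The integral is then at least $c\Lambda^{N-n}=c\Lambda^m$. Since $m>0$, $\Lambda$ is bounded, and \eqref{eq:C2} becomes a uniform estimate.

{\bf Step 4: upper bound for $u$.} At a fixed time, let $u_-=\min u$ and $U_s=su+(1-s)u_-$ for $s\in[0,1]$. Since $su\leq U_s\leq u$,
\[
\frac{A[U_s]+\eps I}{U_s}=s\,\frac{A[u]+\eps I}u+(1-s)E+c_sI
\]
for a function $c_s\geq0$. So $p_l(A[U_s]+\eps I)\geq0$. As $\partial_sU_s\geq0$, Lemma~\ref{le:variation} gives $\cE_l^\eps(u)\leq\cE_l^\eps(u_-)$. The energy of a constant tends to zero when the constant tends to infinity, so \eqref{eq:lower-El} bounds $u_-$ from above. Together with the gradient estimate, this gives $|w|\leq C$. In turn $\cE_l^\eps(u)\leq C$, so $\lambda$ and $\psi$ are bounded away from zero.

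{\bf Step 5: lower bound for $F$.} Let $z=\partial_tw$. By the previous steps, $z\leq C_1$ and $F\leq Ce^z$. Also $|\dot\lambda/\lambda|\leq C\max_\TT|z|$, by \eqref{eq:variation}. Differentiating \eqref{eq:flow},
\[
\partial_tz=h'(F)\left(\cL z-\big(e^{-w}F'(Y)[E]+2\eps e^{-2w}\cT\big)z\right)-(1+\psi)\Big(\frac{\dot\lambda}\lambda-2z\Big).
\]
At a spatial minimum where $z\leq-C_1$, we have $|z|=\max_\TT|z|$. Using $h'(F)\geq1/F$ and $\cT\geq1$, we obtain there
\[
\partial_tz\geq\left(\frac cF-C\right)|z| .
\]
This is positive when $z$ is sufficiently negative. Hence $z$ is bounded below, and $F\geq c>0$.

{\bf Step 6: convergence.} The pair $Y$ stays in a compact subset of $\Gamma$. So \eqref{eq:flow} is uniformly parabolic and concave in $\Hes_w$, and $\lambda$ is Lipschitz in time. The Evans--Krylov and Schauder estimates \cite{Lieberman} bound all derivatives of $w$ uniformly, and the flow exists for all time. The functional $\cJ$ is bounded below, and \eqref{eq:dJ} gives $\frac d{dt}\cJ\leq-c\int z^2dx$. Along a sequence of times, $w$ therefore converges smoothly to a solution of $F(Y)=\psi$. This limit solves \eqref{eq:main} and satisfies \eqref{eq:lower-El}.
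\end{proof}

\section{The sharp inequalities}\label{sect:global}

\noindent{\it Proof of Theorem~\ref{th:AF}}: Let $\gamma=\frac{D-k}{D-l}\in(0,1)$. By \eqref{eq:model-energy}, there is a constant $\beta_*$ such that, for all $\lambda>0$,
\begin{equation}\label{eq:beta}
\cE_k(q_\lambda)=\beta_*\,\cE_l(q_\lambda)^\gamma,\qquad \lambda^{k-l}=\beta_*\gamma\,\cE_l(q_\lambda)^{\gamma-1}.
\end{equation}
The second identity is the derivative of the first. Inequality \eqref{eq:AF} is equivalent to $\cE_k(u)\geq\beta_*\cE_l(u)^\gamma$.

Suppose first that $k=1$. Put $X_1=\int|\nabla u|^2u^{-N}dx$ and $X_2=\int u^{1-N}dx$. The theorem of Del Pino and Dolbeault \cite{DD}, applied to $u^{1-N/2}$, states that
\[
X_1\,X_2^{2m/n}\,\cE_0(u)^{-(2m+n-2)/n}
\]
is minimized exactly by the functions $u=c+\frac{c'}2|x-x_0|^2$ with $c,c'>0$. The weighted arithmetic--geometric mean inequality bounds $\cE_1=\frac12X_1+\frac m{N-1}X_2$ from below by a multiple of $(X_1X_2^{2m/n})^{n/(2m+n)}$, with equality exactly when $(N-1)X_1=nX_2$. For the functions above, integration by parts gives $(N-1)X_1=nc'X_2$. This proves the theorem for $k=1$.

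Let $k\geq2$, and assume that some $k$-admissible $u\in\cC$ violates \eqref{eq:AF}. We can choose $0<\beta<\beta_*$, and then $\eps,\delta>0$, so that the functional \eqref{eq:J} satisfies $\cJ(u)<-\delta$. Lemma~\ref{le:transplant} and Proposition~\ref{pr:flow} provide cubic tori $\TT_i$, whose sides tend to infinity, and $\eps$-admissible functions $u_i$ on them with
\[
F(A[u_i]+\eps I)=\lambda_i,\qquad \lambda_i^{k-l}=\beta\gamma\,\cE_l^\eps(u_i)^{\gamma-1},\qquad \cE_l^\eps(u_i)\geq(\delta/\beta)^{1/\gamma}.
\]
In particular $\lambda_i\leq C$, where from now on the constants do not depend on $i$.

We lift $u_i$ to $\R^n$ and translate it so that it attains its minimum at the origin. At that point,
\[
\lambda_i\geq F\big(\eps I+u_i(0)E\big)\geq\eps .
\]
By \eqref{eq:coercive}, $u_i(0)\leq C$. The bound $\lambda_i\geq\eps$ gives $\cE_l^\eps(u_i)\leq C$, so $\int_{\TT_i}u_i^{-N}dx\leq C$ by \eqref{eq:positive}. Lemma~\ref{le:local} now shows that $u_i\geq c$ and that the first and second derivatives of $\log u_i$ are uniformly bounded.

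Hence, on each compact set, $A[u_i]+\eps I$ stays in a compact subset of $\Gamma$. By the Evans--Krylov and Schauder estimates, a subsequence satisfies $\lambda_i\to\lambda$ and converges in $C^\infty_{\rm loc}(\R^n)$. The limit is an $\eps$-admissible solution of \eqref{eq:main} with finite volume. By Proposition~\ref{pr:entire}, it is $q_{\lambda-\eps}$.

The densities $e_l^\eps[u_i]$ are nonnegative, so Fatou's lemma and \eqref{eq:model-energy} give
\[
\lim_{i\to\infty}\cE_l^\eps(u_i)\geq\cE_l^\eps(q_{\lambda-\eps})\geq\cE_l(q_{\lambda-\eps})\geq\cE_l(q_\lambda).
\]
Since $\gamma<1$, we conclude from \eqref{eq:beta} that
\[
\lambda^{k-l}\leq\beta\gamma\,\cE_l(q_\lambda)^{\gamma-1}=\frac\beta{\beta_*}\,\lambda^{k-l}.
\]
This contradicts $\beta<\beta_*$ and proves \eqref{eq:AF}.

Suppose that equality holds for $u$. Small compactly supported perturbations of $u$ are $k$-admissible and lie in $\cC$, so $u$ is a critical point of $\cE_k-\beta_*\cE_l^\gamma$. By Lemma~\ref{le:variation}, $p_k/p_l$ is constant, and Theorem~\ref{th:Liouville} shows that $\mathcal M_u$ is weighted Einstein with scale $1$. The converse is \eqref{eq:model-energy}. \qed

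\bigskip

The link with the functional $\mathcal Y_k$ is the following splitting of the total curvature.

\begin{lemma}\label{le:splitting}
Let $m\geq0$, $1\leq k<D$ and $u\in\cC$. Then
\begin{equation}\label{eq:splitting}
\int p_k(A[u])\,u^{-N}dx=\frac{N-2k}N\,\cE_k^m(u)+\frac{mk}{N(N-1)}\,\cE_{k-1}^{m-1}(u),
\end{equation}
where the last term is absent if $m=0$.
\end{lemma}

\begin{proof}
Let $e_k[u;\kappa]$ be the density \eqref{eq:density} with a general scale. It is obtained by replacing $E$ by $\kappa E$ in \eqref{eq:density} and $(su\Hes_u,u)$ by $(su\Hes_u,\kappa u)$ in \eqref{eq:As}. By homogeneity, $e_k[tu;1]=t^{2k-N}e_k[u;1/t]$. By the second identity in \eqref{eq:shift},
\[
\partial_\kappa\big|_{\kappa=1}\,e_k[u;\kappa]=\frac{mk}{N-1}\,e_{k-1}^{m-1}[u].
\]
Differentiate $\cE_k(tu)$ at $t=1$ and compare with \eqref{eq:variation} for $\phi=u$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:Case}}: The functional $\mathcal Y_k$ does not change when $(u,\kappa)$ is replaced by $(u/\kappa,1)$, so let $\kappa=1$. The hypotheses imply \eqref{H} and $u\in\cC$. Set
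\[
V=\frac1{\omega_m}\int u^{-N}dx,\qquad V_1=\frac1{\omega_{m-1}}\int u^{1-N}dx .
\]
Notice that $(D-1)\omega_{m-1}=(N-1)\omega_m$. We claim that
\begin{equation}\label{eq:two}
\cE_k^m(u)\geq\frac{D\,\omega_m}{D-k}\,V^{\frac{D-k}D},\qquad \cE_{k-1}^{m-1}(u)\geq\frac{(N-1)\,\omega_m}{D-k}\,V_1^{\frac{D-k}{D-1}} .
\end{equation}
The first inequality is Theorem~\ref{th:AF} with $l=0$. The second one is an identity if $k=1$. If $k\geq2$, then $m\geq1$ and $A[u]\in\Gamma_{k-1}^{m-1}$ by Lemma~\ref{le:cone}(4). For $m>1$, the pair $(m-1,k-1)$ satisfies \eqref{H}, and Theorem~\ref{th:AF} applies again.

Let $m=1$ and $j=k-1\geq1$, so that $j<n/2$. By Lemma~\ref{le:splitting}, $\cE_j^0(u)$ is $\frac n{n-2j}\binom nj^{-1}$ times the total $\sigma_j$-curvature of the metric $u^{-2}g_{\mathbb E}$, which is smooth on $\mathbb S^n$. Guan and Wang \cite[Theorem~1]{GW-Duke} proved that the volume-normalized total $\sigma_j$-curvature has a minimizer among conformal metrics with Schouten tensor in $\Gamma_j^0$, and that this minimizer has constant $\sigma_j$-curvature. On the sphere it is round \cite{Viaclovsky}. This gives the second inequality in \eqref{eq:two}, provided that the cone condition also holds at the point at infinity.

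To ensure this, replace $u$ by $u_t=u+t(1+|x|^2)$ with $t>0$. Let $P[u]=u\Hes_u-\frac12|\nabla u|^2\Id$. The convexity of $|\nabla u|^2/u$ gives
\[
P[u_t]\geq\frac{u_t}u\,P[u]+\frac{2t\,u_t}{1+|x|^2}\,\Id .
\]
So $P[u_t]\in\Gamma_j^0$ on the whole sphere. Letting $t\to0$ completes the proof of \eqref{eq:two}.

Substituting \eqref{eq:two} into \eqref{eq:splitting}, we obtain
\[
\frac1{\omega_m}\int p_k(A[u])\,u^{-N}dx\geq\frac{(N-2k)D}{N(D-k)}\,V^{\frac{D-k}D}+\frac{mk}{N(D-k)}\,V_1^{\frac{D-k}{D-1}} .
\]
The two coefficients are positive, and their sum is $1$ because $2D=N+m$. By the arithmetic--geometric mean inequality, the right-hand side is at least
\[
V^{\frac{N-2k}N}\,V_1^{\frac{mk}{N(D-1)}}=V^{\frac{N-2k}N}\,V_1^{\theta}.
\]
This is \eqref{eq:Case}. Equality forces equality in the first inequality of \eqref{eq:two}, so $\mathcal M_u$ is weighted Einstein with scale $1$ by Theorem~\ref{th:AF}. Conversely, for $u=q_\lambda$ we have $p_k=\lambda^k$, $V=\lambda^{-D}$ and $V_1=\lambda^{1-D}$, and equality holds. \qed

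\subsection{Remarks and examples}

\begin{remark}
Smoothness at the point at infinity was used in the last proof only when $m=1$ and $k\geq2$. In all other cases, Theorem~\ref{th:Case} holds for every $k$-admissible $u\in\cC$.
\end{remark}

\begin{example}
For $k=2$, formula \eqref{eq:density} and an integration by parts give
\[
\cE_2(u)=\int\left(\frac{m(m-1)\,u^2}{(N-1)(N-2)}+\frac{(\Delta u+2m)\,u\,|\nabla u|^2}{2(N-1)}-\frac{|\nabla u|^4}4\right)u^{-N}dx .
\]
For $m>1$ and $2$-admissible $u\in\cC$, Theorem~\ref{th:AF} gives the sharp lower bound for this integral in terms of $\cE_1(u)$. Combined with the case $k=1$, it gives the sharp lower bound in terms of the weighted volume.
\end{example}

\begin{example}
If $m>k-1$, every positive constant $u$ is $k$-admissible and has constant $\sigma_k/\sigma_l$. The corresponding SMMS is flat, and its scale as a weighted Einstein manifold is $0$. So the finite volume assumption in Theorem~\ref{th:Liouville} cannot be dropped, although no such assumption is needed for $m=0$ \cite{LiLi}.
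\end{example}

\begin{remark}\label{re:range}
Theorem~\ref{th:AF} remains valid for $\frac N2<k<D$, but then the coefficient of $\cE_k^m$ in \eqref{eq:splitting} is negative, and \eqref{eq:Case} can fail. Indeed, $q_\lambda$ is still a critical point of $\mathcal Y_k$ and still gives equality. By \eqref{eq:linearization} and \eqref{eq:splitting}, the second variation of $\mathcal Y_k$ at $q_\lambda$ in a compactly supported direction $\phi$ is a positive multiple of
\[
\int\left((N-2k)\lambda+\frac{m(k-1)}{N-1}\,q_\lambda\right)|\nabla\phi|^2\,q_\lambda^{-N}dx ,
\]
up to terms that contain no derivatives of $\phi$. Suppose that $(2k-N)(N-1)>m(k-1)$, as happens for $n=m=3$ and $k=4$. Then the second variation is negative for rapidly oscillating $\phi$ supported near the origin. In that case the weighted Einstein structure is not even a local minimum of $\mathcal Y_k$.
\end{remark}

\end{document}
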